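\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\newcommand\power{\mathcal{P}}
\newcommand\ord{\mathbf{Ord}}
\newcommand\cf{\operatorname{cf}}
\newcommand\otp{\operatorname{otp}}
\newcommand\ult{\operatorname{Ult}}
\newcommand\con{\subseteq}
\newcommand\smin{\smallsetminus}
\newcommand\mets{\mathord{\upharpoonright}}
\newcommand\PP{\mathbb{P}}
\newcommand\sword{O^{\mathrm{sword}}}

\title[Discrete sequences of measures and the structure of $C^*$]{Discrete sequences of measures and the structure of the cofinality-$\omega$ constructible model}
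\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inner models, Cofinality logic, Core model, Covering, Prikry forcing}

\begin{document}
\begin{abstract}
We compute the cofinality-$\omega$ constructible model $C^*$ without assuming that the universe is an extender model or that it has large cardinals. Call a mouse discrete if each of its measures contains a set that is null for the measures on all smaller cardinals; this allows measurable limits of measurables. We show that if all mice are discrete, then $C^*$ contains an iterate $M$ of the core model, computes the successor of every singular cardinal correctly, and is generated over a Prikry extension of $M$ by one subset of $\omega_2$. Both the hypothesis and the bound $\omega_2$ are optimal. We also prove in ZFC that above $\beth_{\omega_1}$ the model $C^*$ satisfies GCH and has no measurable cardinals, and we determine which theories of iterable models for measures of order zero are realized inside $C^*$.
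\end{abstract}
\maketitle

\section{Introduction}

Let $\ord_\omega$ be the class of ordinals of cofinality $\omega$. Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} introduced the model $C^*=L[\ord_\omega]$, showed that it contains the Dodd--Jensen core model, and computed it in the canonical model with one measurable cardinal. Ya'ar \cite{Y} extended this work to short sequences of measures, those whose length is less than their first measurable. His results include the following.

\begin{thm*}[Ya'ar]
\begin{enumerate}
\item Let $\mathcal U$ be short, and let $V$ be $L[\mathcal U]$ or its extension by Prikry sequences for some of the measurables. Then $C^*$ is obtained by iterating each measure $\omega^2$ times and adjoining a system of Prikry sequences made of critical points.
\item Every order type of a short sequence of measures in an inner model is realized in an inner model of $C^*$.
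\end{enumerate}
\end{thm*}

Welch \cite{W2}, as reported in \cite{Y}, computed $C^*$ in all the models $L[\vec\mu]$ below $O^k$, the sharp for a proper class of measurables. He also showed that $O^k\in C^*$ if it exists \cite{W1}. The case of measurable limits of measurables is left open in \cite{Y}. For universes of no special form, Ya'ar \cite[\S2]{Y2} proved that $C^*=K[\ord_\omega\cap\omega_2]$ provided that no inner model has a measurable cardinal.

We prove a common extension of these computations. A mouse is \emph{discrete} if each of its measures contains a set that is null for the measures on all smaller cardinals. A \emph{Prikry class} over a model is a class of ordinals that is generic, below each ordinal, for a forcing that adds Prikry sequences to all the measurables above a given point. The exact definitions are \ref{def:discrete} and \ref{def:prikry}. Cardinals and cofinalities without a superscript are those of $V$.

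\begin{main}\label{A}
Assume that all mice are discrete. There is an iterate $M$ of the core model $K$ with the following properties.
\begin{enumerate}
\item $M$ is definable in $C^*$. The core model of $C^*$ is also an iterate of $K$, and $(\lambda^+)^{C^*}=\lambda^+$ for every singular cardinal $\lambda$.
\item Each measurable of $M$ above $\omega_2$ results from iterating a measure exactly $\omega^2$ times. The critical points of cofinality $\omega$ above $\omega_2$ form a Prikry class $X$ over $M$, and
\[
C^*=M[X][\ord_\omega\cap\omega_2].
\]
\item Suppose that every regular cardinal of $K$ above $\omega$ that has cofinality $\omega$ is measurable in $K$. Then $\omega_2$ can be replaced by $\omega$ in (2). Thus $C^*=M[X]$, and $C^*$ has core model $M$, satisfies GCH and has no measurable cardinals.
\end{enumerate}
\end{main}

Clause (3) applies when $V$ is $K$ or a Prikry extension of $K$. It contains the computations of Ya'ar and Welch and extends them to models with a proper class of measurable limits of measurables. Clauses (1) and (2) assume nothing about the way $V$ is obtained from $K$. The bound $\omega_2$ cannot be lowered (remark \ref{rem:optimal}). The next theorem shows that the hypothesis is necessary.

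\begin{main}\label{B}
If some mouse is not discrete, then $(\lambda^+)^{C^*}<\lambda^+$ for every infinite cardinal $\lambda$, and all mice in $C^*$ are discrete. In this case $C^*=M[X]$, where $M$ is a discrete weasel left behind by iterating a countable mouse, and $X$ is a Prikry class over $M$.
\end{main}

Relativizing theorem \ref{A} gives a result with no hypothesis at all.

\begin{main}\label{C}
There are $b\con\beth_{\omega_1}$, a discrete weasel $M$ built over $b$ and a Prikry class $X$ over $M$ such that $C^*=M[X]$. Above $\beth_{\omega_1}$, the model $C^*$ satisfies GCH and has no measurable cardinals. In particular, it never has a proper class of measurable cardinals.
\end{main}

Several ideas come from earlier work. Recognizing critical points by their cofinality is the method of \cite[theorem 5.5]{KMV}, developed further in \cite{W1,Y}. The use of covering above $\omega_2$ is from \cite{Y2}. Our genericity criterion is a variant of those of Mathias \cite{Ma}, Fuchs \cite{Fu} and Ben-Neria \cite{BN}, and discreteness is the usual topological notion for families of ultrafilters. Theorem \ref{B} follows the approach of capturing a predicate by iterating a countable mouse, used by Welch \cite{W1}, Friedman \cite{Fr}, and Henney-Turner and Welch \cite{HW}. We include its proof to show sharpness and to complete theorem \ref{C}, and we claim no priority for it or for the dividing line itself. Our main concern is the case of theorem \ref{A}, where no countable mouse controls the cofinalities. There the main step is to show that the core model of $C^*$ is universal.

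Section \ref{sec:mice} introduces discrete mice and analyzes cofinalities in their iterates. In section \ref{sec:core} we find an iterate of $K$ inside $C^*$, and in section \ref{sec:prikry} we study Prikry classes. The three theorems are proved in section \ref{sec:compute}. In section \ref{sec:inner} we extend the second part of Ya'ar's theorem.

\section{Discrete mice}\label{sec:mice}

We use premice for measures of order zero, as in \cite[chapters 4--7]{Z}. A \emph{mouse} is an iterable premouse that is a set, and a \emph{weasel} is one that is a proper class. Iterability is absolute between $V$ and inner models. We say that $\lambda$ is \emph{measurable in $N$} if the sequence of $N$ has a total measure $U_\lambda$ on $\lambda$. This measure is indexed at $(\lambda^+)^N$ and concentrates on regular non-measurable cardinals. If $N$ is active with top measure on $\lambda$, we read $(\lambda^+)^N$ as the height of $N$. Models of the form $L[A]$ are considered together with their predicates. In particular, definitions in $C^*$ may use $\ord_\omega$.

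We also use premice built over a set of ordinals $b$, and then write $\rho=\max(\omega,\sup b)$. Their critical points are above $\rho$, and they satisfy GCH from $\rho$ on. In this section and in section \ref{sec:prikry}, an arbitrary $b$ is fixed and mostly suppressed. The statements of theorems \ref{A} and \ref{B} refer to $b=\varnothing$.

\begin{defn}\label{def:discrete}
A set $A\in U_\lambda$ \emph{isolates} $U_\lambda$ if $A\cap\nu\notin U_\nu$ for every measurable $\nu<\lambda$. A premouse is \emph{discrete} if in each of its active initial segments, itself included, some set isolates the top measure. A non-discrete mouse is \emph{minimal} if its proper initial segments are discrete.
\end{defn}

Isolation of the top measure is a $\Sigma_1$ statement, and discreteness of all proper initial segments is $\Pi_1$. So both are preserved in both directions by iteration maps. If there is a non-discrete mouse and $\rho$ is countable, then there is a countable minimal one.

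\begin{rem}\label{rem:range}
Suppose that $U_\kappa$ is not isolated. Then $\kappa$ is a limit of measurables, so below $O^k$ all mice are discrete. Moreover, every final segment $A$ of the set of limits of measurables below $\kappa$ is in $U_\kappa$, so $A\cap\nu\in U_\nu$ for some $\nu<\kappa$. Thus iterating away the top measure of a minimal non-discrete mouse leaves a discrete weasel with a proper class of measurable limits of measurables.

On the other hand, $\sword$ has top measures $U\lhd U'$, and each $A\in U$ satisfies $A\cap\nu\in U_\nu$ for $U'$-almost all $\nu$. So if all mice are discrete, then $\sword$ does not exist.
\end{rem}

\begin{notation}
Except in comparisons, an \emph{iteration} is an iteration $\langle N_\alpha,i_{\alpha\beta}\rangle$ of a weasel or an active mouse, by $\Sigma_0$ ultrapowers with total measures, whose critical points $\kappa_\alpha$ increase. Its \emph{result} is its last model or, if its length is $\ord$, the union of the models $N_\alpha|\kappa_\alpha$. The \emph{thread} of $\eta$ in $N_\alpha$ is
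\[
\{\kappa_\xi\mid \xi<\alpha,\ i_{\xi\alpha}(\kappa_\xi)=\eta\}.
\]
A \emph{thread of length $\ord$} is a proper class of critical points that are sent to one another by the iteration maps. An unbounded $S\con\lambda$ \emph{generates} an $N$-ultrafilter $U$ if $U$ consists of the sets in $\power(\lambda)\cap N$ that contain a final segment of $S$. In that case every unbounded subset of $S$ generates $U$, and no final segment of $S$ is in $N$. As usual, if the thread of $\lambda$ has limit order type, then it is club in $\lambda$ and generates $U_\lambda$.
\end{notation}

Comparisons use fine ultrapowers and may truncate. However, from the first point $\kappa$ of a thread onwards, and as long as the thread continues, the maps restrict to an iteration in our sense of the active level with critical point $\kappa$. Indeed, all these ultrapowers have the same degree $n$, and the $n$th projectum stays above the image of $\kappa$. So the additional definable functions contribute nothing to this part of the model.

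We quote the following facts. For (1)--(3) see \cite[chapters 4--7]{Z}. Clause (4) is the covering theorem of \cite{Cox}, see also \cite{MS}, specialized to measures of order zero. A weasel is \emph{universal} if its coiteration with every mouse terminates.

\begin{fact}\label{F}
\begin{enumerate}
\item If the coiteration of a mouse with a weasel terminates, then the mouse iterates without truncation to an initial segment of the last model on the other side. In a coiteration of length $\ord$, at most one side has a thread of length $\ord$. A side with no such thread starts from a weasel and does not truncate, and its direct limit is the weasel formed by the common initial segments.
\item A weasel that computes $\lambda^+$ correctly for a stationary class of cardinals $\lambda$ is universal.
\item Suppose that $\sword$ does not exist over $b$. Then the core model $K=K(b)$ is a universal weasel, unchanged by set forcing. Every universal weasel is the direct limit of an iteration of $K$. Every elementary embedding of $K$ into a transitive class that fixes $\rho+1$ pointwise is the map of such an iteration. This iteration is the $K$-side of the comparison with its result.
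\item Suppose also that $|\rho|\le\omega_1$. If $\eta>\omega_2$ is regular in $K$ and $\cf(\eta)<|\eta|$, then $\eta$ is measurable in $K$ and $\cf(\eta)=\omega$.
\end{enumerate}
\end{fact}

The sources state these facts for $b=\varnothing$. Their proofs relativize, since all the hulls and embeddings involved can be taken to fix $b$ and each ordinal up to $\rho$. For $b\ne\varnothing$ we use them only in theorem \ref{C} and section \ref{sec:inner}. If $\rho$ is a cardinal with $\rho^\omega=\rho$, then the conclusion of (4) holds for $\eta>\rho^+$, as we see by forcing with $\mathrm{Col}(\omega_1,\rho)$. In either case, $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda>\rho$: otherwise apply (4) to $\eta=(\lambda^+)^K$.

\begin{lem}\label{lem:own}
\begin{enumerate}
\item If there is a discrete universal weasel, then all mice are discrete. Hence set forcing preserves the statement that all mice are discrete.
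\item If a discrete weasel $M$ has the same cardinals as $V$, then all mice are discrete and $K=M$.
\end{enumerate}
\end{lem}

\begin{proof}
By fact \ref{F}(1), every mouse embeds $\Sigma_1$-elementarily into a discrete one. For the statement about forcing, use $K$.

In (2), $M$ is universal, so (1) applies and $M$ is an iterate of $K$. Suppose that the iteration is nontrivial, with first map $j$ and first critical point $\kappa$. Then $(\kappa^{++})^M<j(\kappa)$, whereas $|j(\kappa)|\le(\kappa^+)^K=(\kappa^+)^M$. So $(\kappa^{++})^M$ is not a cardinal, a contradiction.
\end{proof}

The next lemma traces cofinalities in an iterate back to the first model.

\begin{lem}\label{lem:cof}
Let $\eta$ be regular in $N_\alpha$ and different from all $\kappa_\xi$, $\xi<\alpha$. Suppose that its thread is empty or has a last element. Let $\delta$ be least with $i_{0\alpha}(\delta)\ge\eta$.
\begin{enumerate}
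\item If the thread is empty and $\eta=i_{0\alpha}(\delta)$, then $\eta=\sup i_{0\alpha}[\delta]$, so $\cf(\eta)=\cf(\delta)$.
\item Otherwise $\cf(\eta)=\cf((\delta^+)^{N_0})$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Suppose first that $\eta=i_{\beta\alpha}(\bar\eta)$ with $\beta<\alpha$, and that $i_{\beta\xi}(\bar\eta)\ne\kappa_\xi$ for $\beta\le\xi<\alpha$. Since $\bar\eta$ is regular in $N_\beta$, the map $i_{\beta\alpha}$ is continuous at $\bar\eta$. The induction hypothesis applies to $\bar\eta$ with the same $\delta$ and the same alternative. This covers all limit $\alpha$.

In the remaining case $\alpha=\beta+1$. Write $N=N_\beta$, $\kappa=\kappa_\beta$ and $j=i_{\beta\alpha}$. Then $\eta>\kappa$, and $\eta$ is $j(\kappa)$ or is outside the range of $j$, so we have to prove (2). Let $\varepsilon$ be least with $j(\varepsilon)\ge\eta$. We claim that $\varepsilon$ is a limit cardinal of $N$ and
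\begin{equation}\label{eq:step}
\cf(\eta)=\cf((\varepsilon^+)^N).
\end{equation}

Suppose that $\varepsilon=\kappa$. For $\zeta<(\kappa^+)^N$, the functions $f:\kappa\to\kappa$ in $N|\zeta$ can be listed in $N$ in a sequence of length $\kappa$. So their values $j(f)(\kappa)$ form a set of size at most $\kappa$ in $N_\alpha$, whose intersection with $\eta$ is bounded. The suprema of these intersections are nondecreasing in $\zeta$ and cofinal in $\eta$. This gives \eqref{eq:step}.

Suppose that $\varepsilon>\kappa$. Then the ultrapower is internal to $N$, and $\sup j[\varepsilon]\le\eta<j(\varepsilon)$. Hence $\cf^N(\varepsilon)=\kappa$. Since $\eta$ is a cardinal of $N_\alpha$, the ordinal $\varepsilon$ is a cardinal of $N$. Put $\mu=\cf^N(\eta)$. Every subset of $\eta$ of size $\mu$ in $N$ is covered by a set of size $j(\mu)$ in $N_\alpha$. So $j(\mu)\ge\eta$, which means $\mu\ge\varepsilon$. As $\varepsilon$ is singular, $\mu>\varepsilon$. Finally, in $N$ we have $|\eta|\le\varepsilon^\kappa=\varepsilon^+$. So $\mu=(\varepsilon^+)^N$, and \eqref{eq:step} holds again.

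Now $\delta$ is least with $i_{0\beta}(\delta)\ge\varepsilon$. If equality holds, then $i_{0\beta}$ maps $(\delta^+)^{N_0}$ cofinally into $(\varepsilon^+)^N$. If not, then $\delta$ is a limit cardinal of $N_0$, because $\varepsilon$ is a cardinal of $N$. Thus $\varepsilon<(\varepsilon^+)^N<i_{0\beta}(\delta)$, and alternative (2) of the induction hypothesis applies to $(\varepsilon^+)^N$. In both cases \eqref{eq:step} finishes the proof.
\end{proof}

\begin{lem}\label{lem:null}
Suppose that in $N_\beta$ we have $Z\con\mu$ and $Z\cap\nu\notin U_\nu$ for all measurable $\nu<\mu$. If $\beta\le\xi<\alpha$ and $\kappa_\xi\in i_{\beta\alpha}(Z)$, then $\kappa_\xi=i_{\beta\xi}(\mu)$ and $Z\in U_\mu$.
\end{lem}

\begin{proof}
The map $i_{\xi+1,\alpha}$ fixes $\kappa_\xi$, so $\kappa_\xi\in i_{\beta,\xi+1}(Z)$. This means that $i_{\beta\xi}(Z)\cap\kappa_\xi$ is in the measure used at stage $\xi$. Now use the elementarity of $i_{\beta\xi}$.
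\end{proof}

\begin{defn}
Two ordinals have the same \emph{type} if both or neither are in $\ord_\omega$. A measure $U_\lambda$ is \emph{visible} if for some $A\in U_\lambda$ it is generated by $A\cap\ord_\omega$ or by $A\smin\ord_\omega$.
\end{defn}

If $A$ witnesses visibility, so does each of its subsets in $U_\lambda$. A visible measure of $N$ belongs to every inner model that contains $\power(\lambda)\cap N$ and $\ord_\omega\cap\lambda$ as elements.

\begin{lem}\label{lem:thread}
Suppose that $U_\lambda$ is isolated in $N_\alpha$ and that the thread $E$ of $\lambda$ has limit order type. Let $\kappa=\min E$ and $\tau=(\kappa^+)^{N_\alpha}$. There is a set $A$ of regular non-measurable cardinals of $N_\alpha$ that isolates $U_\lambda$, such that:
\begin{enumerate}
\item the critical points $\kappa_\xi$, $\xi<\alpha$, that lie in $A$ are exactly the elements of $E\smin\{\kappa\}$;
\item every element of $A$ that is not a limit point of $E$ has cofinality $\cf(\tau)$.
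\end{enumerate}
Consequently $U_\lambda$ is visible if cofinally many elements of $E$ differ in type from $\tau$. This is always so when $\otp E=\omega_1\cdot\omega$.
\end{lem}

\begin{proof}
Let $\kappa=\kappa_\beta$. In $N_\beta$ choose a set $A_0$ of regular non-measurable cardinals that isolates $U_\kappa$, and let $A=i_{\beta\alpha}(A_0)\smin(\kappa+1)$. Then $A$ contains $E\smin\{\kappa\}$, and lemma \ref{lem:null} gives (1). For (2), apply lemma \ref{lem:cof}(2), with $\delta=\kappa$, to the iteration starting at $N_\beta$. It applies at stage $\alpha$ to an element of $A\smin E$, and at stage $\xi$ to a successor point $\kappa_\xi$ of $E$.

So the elements of $A$ that differ in type from $\tau$ all lie in $E$, and they generate $U_\lambda$ if they are unbounded. A club of order type $\omega_1\cdot\omega$ has cofinally many points of each type.
\end{proof}

\begin{lem}\label{lem:bound}
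Suppose that an iteration of a discrete weasel $N_0$ uses no visible measure. If $\mu\ge\omega_2$ is regular and $(\delta^+)^{N_0}<\mu$, then $i_{0\alpha}(\delta)<\mu$ for every $\alpha$. The direct limit of the iteration is its result, and is a weasel.
\end{lem}

\begin{proof}
We may assume $\delta>\rho$. As long as $\kappa_\xi\le i_{0\xi}(\delta)$ for all $\xi<\alpha$, each ordinal below $i_{0\alpha}(\delta)$ has the form $i_{0\alpha}(f)(s)$, where $f:\delta^n\to\delta$ is in $N_0$ and $s$ is a tuple of critical points. So $i_{0\alpha}(\delta)<\mu$ for such $\alpha<\mu$.

Suppose that this goes on for $\mu$ steps. For each limit $\xi<\mu$, write $\kappa_\xi=i_{\beta\xi}(\zeta)$ with $\beta<\xi$ and $\zeta\le i_{0\beta}(\delta)$. By Fodor's lemma one pair $(\beta,\zeta)$ serves for $\mu$ many $\xi$. This gives a thread of length $\mu$. By lemma \ref{lem:thread}, the measure used at position $\omega_1\cdot\omega$ of this thread is visible, a contradiction. So the image of $\delta$ stops moving before stage $\mu$. For the last assertion, apply this to each $N_\beta$.
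\end{proof}

\begin{defn}\label{def:canonical}
The \emph{canonical iteration} of a discrete weasel uses at each stage the least total measure that is not visible, and stops if there is none. The \emph{canonical iteration} of a minimal non-discrete mouse uses the least such measure below the top, and uses the top measure if there is none. In both cases the result is called the \emph{canonical iterate}.
\end{defn}

An ultrapower does not change the measures below its critical point, so the critical points of these iterations do increase. In both cases the canonical iterate is a discrete weasel, all of whose total measures are visible.

\section{Discrete mice in $C^*$}\label{sec:core}

\begin{thm}\label{thm:universal}
Let $b\in C^*$, suppose that all $b$-mice in $C^*$ are discrete, and let $Q=K(b)^{C^*}$. If $N$ is a discrete $b$-mouse or $b$-weasel, then the $N$-side of its coiteration with $Q$ has no thread of length $\ord$. In particular, if $N$ is a set, the coiteration terminates.
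\end{thm}

\begin{proof}
Let $\langle N_\alpha\rangle$ and $\langle Q_\alpha,j_{\alpha\beta}\rangle$ be the two sides. Suppose that the first has a thread $E$ of length $\ord$, which we take to be maximal and hence closed. By fact \ref{F}(1), the $Q$-side does not truncate and its direct limit is a weasel. The $Q$-side need not be definable in $C^*$. Our plan is to pull a part of $E$ back to a set in $C^*$ that generates a measure missing from $Q$.

There is a club class $C$ of limit points $\alpha$ of $E$ such that $j_{0\alpha}[\alpha]\con\alpha$ and such that, on both sides, the critical points used before stage $\alpha$ are exactly those below $\alpha$. For $\alpha\in C$, the models $N_\alpha$ and $Q_\alpha$ agree below $\alpha$ and have the same subsets of $\alpha$, and $E\cap\alpha$ generates the measure of $N_\alpha$ on $\alpha$. In particular $\alpha$ is regular in $Q_\alpha$. It is regular in $Q$ too: if $f\in Q$ mapped some $\mu<\alpha$ cofinally into $\alpha$, then the range of $j_{0\alpha}(f)$ would meet $\alpha$ in a cofinal set of size at most $j_{0\alpha}(\mu)<\alpha$ in $Q_\alpha$. By continuity it follows that $j_{0\beta}(\alpha)=\alpha$ for all $\beta\le\alpha$.

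Fix $\gamma\in C$ with $\otp(C\cap\gamma)=\omega_1^2\cdot\omega$, and put $j=j_{0\gamma}$. Let $A$ and $\tau$ be given by lemma \ref{lem:thread} for the measure of $N_\gamma$ on $\gamma$. Then $A\in Q_\gamma$, so $A$ is in the range of $j_{\beta\gamma}$ for some $\beta<\gamma$.

\begin{claim}\label{cl:fixed}
Every $\zeta\in C\cap(\beta,\gamma)$ is fixed by $j$ and is not measurable in $Q$.
\end{claim}

\begin{proof}
In $Q_\gamma$ we have $A\cap\nu\notin U_\nu$ for all measurable $\nu<\gamma$. By lemma \ref{lem:null} on the $Q$-side, no critical point used there between stages $\beta$ and $\gamma$ is in $A$. But $\zeta\in A$, so $j_{\zeta\gamma}$ fixes $\zeta$, and therefore $j$ does. The elements of $A$ are not measurable in $Q_\gamma$, so $\zeta$ is not measurable in $Q$.
\end{proof}

\begin{claim}
$j^{-1}[A]\in Q$.
\end{claim}

\begin{proof}
We show by induction on $\xi$ that $j_{0\xi}^{-1}[Z]\in Q$ for every set of ordinals $Z\in Q_\xi$. At a successor step the ultrapower is internal, so $j_{\xi,\xi+1}^{-1}[Z]\in Q_\xi$ for $Z\in Q_{\xi+1}$. At a limit step $Z=j_{\xi'\xi}(Z')$ for some $\xi'<\xi$, and $j_{0\xi}^{-1}[Z]=j_{0\xi'}^{-1}[Z']$.
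\end{proof}

Choose $\alpha\in C\cap(\beta,\gamma)$ with $\otp(C\cap\alpha)=\omega_1^2\cdot n$ for some $n\ge1$. Let
\[
S=\{\eta<\alpha\mid j(\eta)\in A\text{ and }\eta\text{ differs in type from }\tau\}.
\]
By the second claim, $S\in C^*$. By claim \ref{cl:fixed}, $S$ contains all the points of $C\cap(\beta,\alpha)$ of the appropriate type, so it is unbounded in $\alpha$. Each $\eta\in S$ is regular and non-measurable in $Q$, so $j$ is continuous at $\eta$ and $\cf(j(\eta))=\cf(\eta)$. By the choice of $A$, it follows that $j[S]\con E\cap\alpha$.

Let $f\in Q$ be regressive on $\alpha$. Then $j(f)$ is a regressive function on $\alpha$ that belongs to $N_\alpha$, so it is eventually constant on $E\cap\alpha$. Hence $f$ is eventually constant on $S$. Thus $S$ generates a normal $Q$-ultrafilter $D\in C^*$ on $\alpha$. Since $\cf(\alpha)=\omega_1$, any countably many members of $D$ have a common element, so $\ult(Q,D)$ is well-founded. By fact \ref{F}(3) in $C^*$, the ordinal $\alpha$ is measurable in $Q$. This contradicts claim \ref{cl:fixed}.
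\end{proof}

The next lemma lets us treat measures one at a time. It replaces the recursions used in \cite{Y} to put a whole sequence of measures into $C^*$.

\begin{lem}\label{lem:used}
Let $W$ be an inner model containing $b$ in which all $b$-mice are discrete. Let the weasel $R$ be the direct limit of an iteration $\langle Q_\alpha,j_{\alpha\beta}\rangle$ of $K(b)^W$ that is definable in $W$. Suppose that $U\in W$ is used in some iteration, in $V$, of a weasel with direct limit $R$. Then $U$ is used in $\langle Q_\alpha\rangle$. In particular, if $R=K(b)^W$, then there is no such $U$.
\end{lem}

\begin{proof}
Let $U$ be used in the model $N$, with critical point $\lambda$. Copy the iteration from $N$ to $R$ along the ultrapower map $N\to\ult(N,U)$. This gives an elementary embedding $\pi$ of $R$ into a well-founded model, and $\pi$ agrees with the ultrapower map on $\power(\lambda)\cap N=\power(\lambda)\cap R$. The map $[f]\mapsto\pi(f)(\lambda)$ shows that $\ult(R,U)$ is well-founded.

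Let $Q_\alpha$ be the model reached when exactly the critical points below $\lambda$ have been used, and let $k:Q_\alpha\to R$ be the rest of the iteration. Then $[f]\mapsto[k(f)\mets\lambda]$ embeds $\ult(Q_\alpha,U)$ into $\ult(R,U)$. So in $W$ we have an ultrapower map $\sigma:Q_\alpha\to Q'$ by $U$, with $Q'$ transitive.

By fact \ref{F}(3) in $W$, the map $\sigma\circ j_{0\alpha}$ comes from an iteration. Since $Q'$ and $Q_\alpha$ agree below $\lambda$, this iteration begins with $\langle Q_\xi\mid\xi\le\alpha\rangle$ and continues with a map $k':Q_\alpha\to Q'$ that is the identity on $\lambda$. Now $k'$ and $\sigma$ agree on $\lambda$ and on the range of $j_{0\alpha}$, and these generate $Q_\alpha$. So $k'=\sigma$, and $U$ is the measure of $Q_\alpha$ on $\lambda$. As $\lambda$ is not measurable in $R$, the iteration $\langle Q_\xi\rangle$ must use $U$.
\end{proof}

\begin{thm}\label{thm:inside}
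Let $b\in C^*$ and suppose that all $b$-mice are discrete. Then $K(b)^{C^*}$ is an iterate of $K(b)$, and the two weasels have the same canonical iterate. This canonical iterate is definable in $C^*$.
\end{thm}

\begin{proof}
By theorem \ref{thm:universal}, $Q=K(b)^{C^*}$ is universal, so it is an iterate of $K(b)$. The canonical iteration of $Q$ is definable in $C^*$. Let $M$ be its result. Then $K(b)$ embeds elementarily into $M$, so there is an iteration from $K(b)$ to $M$.

If this iteration used a visible measure, the measure would be in $C^*$. By lemma \ref{lem:used} it would be used in the canonical iteration of $Q$, which is impossible. On the other hand, at each stage the total measures below the critical point are measures of $M$, so they are visible. All total measures of the result are visible as well. So this is the canonical iteration of $K(b)$.
\end{proof}

\begin{lem}\label{lem:weak}
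Suppose that all mice are discrete, $\lambda$ is a singular cardinal, and $R$ results from an iteration of $K$ that uses no visible measure with critical point below $\lambda$. Then $(\lambda^+)^R=\lambda^+$.
\end{lem}

\begin{proof}
Let $i$ be the map of the part of the iteration with critical points below $\lambda$. By lemma \ref{lem:bound}, $i[\lambda]\con\lambda$. So $B\mapsto i(B)\cap\lambda$ injects $\power(\lambda)\cap K$ into $\power(\lambda)\cap R$. The first set has size $\lambda^+$ by fact \ref{F}(4), and $R$ satisfies GCH.
\end{proof}

\section{Prikry classes}\label{sec:prikry}

Fix a weasel $M=L[b,\vec E]$ and an ordinal $\theta\ge\rho$. It is convenient to merge all the Prikry sequences into one class, without recording to which measurable each point belongs.

\begin{defn}\label{def:prikry}
A set $Z\in M$ of ordinals above $\theta$ is \emph{null} if $Z\cap\lambda\notin U_\lambda$ for every measurable $\lambda$ of $M$. A class $X$ of ordinals above $\theta$ is a \emph{Prikry class over $M$ above $\theta$} if:
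\begin{enumerate}
\item[(a)] $X\cap Z$ is finite for every null $Z$;
\item[(b)] $X\cap B$ is unbounded in $\lambda$ whenever $\lambda>\theta$ is measurable in $M$ and $B\in U_\lambda$.
\end{enumerate}
For $\gamma>\theta$, let $\PP_\gamma\in M$ consist of the functions $p:Z\to2$ such that $Z\con\gamma$ is null and $p$ takes the value $1$ finitely often, ordered by reverse inclusion. We write $0_Z$ for the zero function on $Z$, and $G_X$ for the class of conditions contained in the characteristic function of $X$.
\end{defn}

We put $M[X]=L[b,\vec E,X]$ and $M[X][a]=L[b,\vec E,X,a]$. Each level of the construction uses only a bounded part of $X$, so $M[X]=\bigcup_\gamma M[X\cap\gamma]$.

The null sets form an ideal containing the singletons. By the completeness and normality of the measures, the following holds in $M$.
\begin{itemize}
\item[(N)] Suppose that to each $m\in[\theta,\gamma)$ we attach at most $2^{|m|}$ null subsets of $(m,\gamma)$. Then the union of all these sets is null.
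\end{itemize}

\begin{thm}\label{thm:generic}
If $X$ is a Prikry class over $M$ above $\theta$, then $G_X\cap\PP_\gamma$ is generic over $M$ for every $\gamma>\theta$. The models $M$ and $M[X]$ have the same cardinals and the same continuum function.
\end{thm}

\begin{proof}
Work in $M$, and fix $\gamma$ and $D\con\PP_\gamma$. We define sets $R_n$ of pairs $(m,p)$ with $\theta\le m<\gamma$ and $p\in\PP_{m+1}$.
\begin{itemize}
\item $(m,p)\in R_0$ if $p\cup0_Z\in D$ for some null $Z\con(m,\gamma)$.
\item $(m,p)\in R_{n+1}$ if there are a measurable $\lambda\in(m,\gamma]$, a set $B\in U_\lambda$ with $B\con(m,\lambda)$, and null sets $z_\alpha\con(m,\alpha)$ for $\alpha\in B$, such that
\[
(\alpha,\ p\cup0_{z_\alpha}\cup\{(\alpha,1)\})\in R_n\quad\text{for all }\alpha\in B.
\]
\end{itemize}
Let $R(D)=\bigcup_nR_n$.

\begin{claim}\label{cl:dense}
If $D$ is dense, then for each $m$ the set of $p$ with $(m,p)\in R(D)$ is dense in $\PP_{m+1}$.
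\end{claim}

\begin{proof}
Fix $p_0\in\PP_{m+1}$. For a finite $t\con(m,\gamma)$, let $m_t=\max(t\cup\{m\})$. Call $t$ \emph{good} if there is $p\supseteq p_0$ with $(m_t,p)\in R(D)$ and $p^{-1}\{1\}\smin(m+1)=t$. We have to show that $\varnothing$ is good.

Suppose that $t\cup\{\alpha\}$ is good for $U_\lambda$-almost all $\alpha$, where $m_t<\lambda\le\gamma$. On a set of measure one, the witnesses come from the same $R_n$ and have the same restriction to $m_t+1$. So $t$ is good. Hence, if $t$ is not good, the set of $\alpha\in(m_t,\gamma)$ for which $t\cup\{\alpha\}$ is good is null. By (N), the union $Z$ of all these sets is null.

Take $q\in D$ extending $p_0\cup0_Z$, and let $t=q^{-1}\{1\}\smin(m+1)$. Then $t$ is good and disjoint from $Z$. If $\varnothing$ were not good, then by induction on length no initial segment of $t$ would be good, including $t$ itself.
\end{proof}

\begin{claim}\label{cl:meet}
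For any $D$ there is a null $Z^*\con\gamma$ with the following property, in any outer model. Suppose that $X'$ meets every member of $U_\lambda$ for every measurable $\lambda\in(\theta,\gamma]$. If $(m,p)\in R(D)$, $p\in G_{X'}$ and $X'\cap Z^*\con m+1$, then $G_{X'}$ meets $D$.
\end{claim}

\begin{proof}
For each $(m,p)\in R(D)$, take the least $n$ with $(m,p)\in R_n$ and choose witnesses. If $n=0$, let $Z(m,p)$ be the witness $Z$. Otherwise use normality to shrink $B$ so that $z_\alpha=z\cap\alpha$ for all $\alpha\in B$, where $z\con(m,\lambda)$ is fixed. Every bounded part of $z$ is null, so $Z(m,p)=z\smin B$ is null. Let $Z^*$ be the union of the sets $Z(m,p)$, which is null by (N).

We verify the property by induction on $n$. If $n=0$, then $p\cup0_Z\in G_{X'}\cap D$. Otherwise let $\alpha=\min(X'\cap B)$. Since $X'$ is disjoint from $z\smin B$ and from $B\cap\alpha$, it is disjoint from $z_\alpha$. So $p\cup0_{z_\alpha}\cup\{(\alpha,1)\}\in G_{X'}$, and the induction hypothesis applies to this condition and $\alpha$.
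\end{proof}

We now prove genericity by induction on $\gamma$. The first case and the successor step are trivial. Let $\gamma$ be a limit, let $D$ be dense and let $Z^*$ be as in claim \ref{cl:meet}. By (a), there is $m\in[\theta,\gamma)$ with $X\cap Z^*\con m+1$. The induction hypothesis and claim \ref{cl:dense} give $p\in G_X$ with $(m,p)\in R(D)$. By (b), claim \ref{cl:meet} applies, and $G_X$ meets $D$.

Next we prove the Prikry property, where a \emph{direct} extension is one that adds only zeros. Let $D^0$ and $D^1$ be the sets of conditions forcing a given statement and its negation. Induction on $n$ shows that $R(D^0\cup D^1)=R(D^0)\cup R(D^1)$. Since $\PP_{\theta+1}=\{\varnothing\}$, claim \ref{cl:dense} gives $e<2$ with $(\theta,\varnothing)\in R(D^e)$. Take $Z^*$ for $D^e$. By density, every generic filter has the form $G_{X'}\cap\PP_\gamma$, where $X'$ meets all the relevant sets of measure one. So every generic filter containing $0_{Z^*}$ meets $D^e$, and $0_{Z^*}$ decides the statement. Thus every condition that is identically zero has a direct extension deciding a given statement. The same follows for all conditions, since interchanging $0$ and $1$ on a fixed finite set is an automorphism of $\PP_\gamma$.

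Direct extensions are closed under unions of length less than the first measurable above $\theta$. Hence $\PP_\gamma$ adds no subsets to ordinals below that measurable, and adds no sets at all if there is no such measurable.

Let $\mu$ be an infinite cardinal of $M$. Splitting conditions at $\mu+1$, write $\PP_\gamma\cong\PP^-\times\PP^+$. By the last paragraph, with $\max(\theta,\mu)$ in place of $\theta$, the upper part $\PP^+$ adds no subsets to $(2^\mu)^M$. The lower part $\PP^-$ has size at most $(2^\mu)^M$. It is also $\mu$-centered, since conditions with the same set of ones have a common extension. So $\PP_\gamma$ preserves $(\mu^+)^M$ and, by counting nice names, the value of $2^\mu$. The same follows for $M[X]=\bigcup_\gamma M[X\cap\gamma]$.
\end{proof}

\begin{cor}\label{cor:prikry}
Let $M$ be discrete and let $X$ be a Prikry class over $M$ above $\theta$. Then in $M[X]$:
\begin{enumerate}
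\item every measurable of $M$ above $\theta$ has cofinality $\omega$;
\item all $b$-mice are discrete, and $K(b)=M$;
\item GCH holds from $\rho$ on, and no cardinal above $\theta$ is measurable.
\end{enumerate}
\end{cor}

\begin{proof}
If $A$ isolates $U_\lambda$, then every bounded part of $A\smin(\theta+1)$ is null. So $A\cap X$ is cofinal in $\lambda$ and has order type $\omega$, which proves (1). Clause (2) is lemma \ref{lem:own}(2) applied in $M[X]$. GCH follows from theorem \ref{thm:generic}. Finally, by (2) and fact \ref{F}(3), a measurable cardinal of $M[X]$ above $\theta$ would be measurable in $M$, contrary to (1).
\end{proof}

\section{The $C^*$ of an arbitrary universe}\label{sec:compute}

\begin{lem}\label{lem:main}
Let $M$ be a canonical iterate of either kind, let $\theta\ge\rho$, and let $Y$ be $\ord_\omega$ or its complement. Assume:
\begin{itemize}
\item[$(*)$] every $\eta\in Y$ above $\theta$ that is regular and non-measurable in $M$ is a critical point of the iteration.
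\end{itemize}
Let $X$ be the class of critical points in $Y$ above $\theta$. Then:
\begin{enumerate}
\item $X$ is a Prikry class over $M$ above $\theta$;
\item $X$ is definable from $M$ and $\ord_\omega$, and $\ord_\omega$ is definable from $M$, $X$ and $\ord_\omega\cap\theta$;
\item if $Y=\ord_\omega$, then the thread of every measurable of $M$ above $\theta$ has order type $\omega^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Critical points are regular and non-measurable in $M$. So by $(*)$, the class $X$ consists exactly of the regular non-measurable cardinals of $M$ in $Y$ above $\theta$.

\begin{claim}\label{cl:sup}
Let $\langle\eta_n\mid n<\omega\rangle$ be an increasing sequence from $X$ with supremum $\mu$. Let $Z\in M$ be a subset of $\mu$ containing every $\eta_n$, with $Z\cap\nu\notin U_\nu$ for all measurable $\nu<\mu$. Then $\mu$ is measurable in $M$, $Z\in U_\mu$, and all but finitely many $\eta_n$ lie on the thread of $\mu$. Moreover, the ordinal $\tau$ associated with this thread in lemma \ref{lem:thread} is not in $Y$.
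\end{claim}

\begin{proof}
Let $\sigma$ be the supremum of the stages at which the $\eta_n$ are used. Critical points from stage $\sigma$ on are at least $\mu$. So $N_\sigma$ and $M$ agree below $\mu$, and $Z\in N_\sigma$. Choose $\beta<\sigma$ with $Z$ and $\mu$ in the range of $i_{\beta\sigma}$. By lemma \ref{lem:null}, each $\eta_n$ used from stage $\beta$ on lies on the thread $E$ of $\mu$ in $N_\sigma$, and $Z$ belongs to the measure $U_\mu$ of $N_\sigma$. So $U_\mu$ is isolated. In particular, it is not the top measure of an iterate of a minimal non-discrete mouse.

Take $A$ and $\tau$ from lemma \ref{lem:thread}. No final segment of $E$ is in $N_\sigma$, so $A\smin E$ is unbounded in $\mu$. By $(*)$, its elements above $\theta$ are not in $Y$. They have the same type as $\tau$, so $\tau\notin Y$. Since the $\eta_n$ are in $Y$, the measure $U_\mu$ is visible. Therefore it is never used, and it is a measure of $M$.
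\end{proof}

By the claim, no null set contains infinitely many elements of $X$, which is (a). For (b), let $B\in U_\lambda$ with $\lambda>\theta$. Choose $A\con B$ that witnesses the visibility of $U_\lambda$ and consists of regular non-measurable cardinals of $M$ above $\theta$. Then $A\cap Y=A\cap X$. If this set were bounded, $U_\lambda$ would be generated by $A\smin Y$. But then a final segment of the generating set would be in $M$, which is impossible. This proves (1).

For (2), let $\alpha$ be a limit ordinal and $\eta=\cf^M(\alpha)$, so that $\cf(\alpha)=\cf(\eta)$. For $\eta<\theta$ the type of $\eta$ is given by $\ord_\omega\cap\theta$, and the type of $\theta$ can be written into the definition. If $\eta>\theta$ is measurable in $M$, then $\cf(\eta)=\omega$ by corollary \ref{cor:prikry}(1). In the remaining case, $\eta\in Y$ if and only if $\eta\in X$.

For (3), let $\lambda>\theta$ be measurable in $M$ and let $Z$ isolate $U_\lambda$. Then $Z\cap X$ is a cofinal $\omega$-sequence, to which the claim applies. So the thread of $\lambda$ has cofinally many points of cofinality $\omega$, and $\cf(\tau)>\omega$. By lemma \ref{lem:thread} its successor points have uncountable cofinality, so its order type is at least $\omega^2$. By the same lemma, the measure reached after $\omega^2$ points of the thread is visible. So the thread ends there.
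\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Let $M$ be the canonical iterate of $K$. Theorem \ref{thm:inside} and lemma \ref{lem:weak} give (1).

For (2), it suffices by theorem \ref{thm:inside} and lemma \ref{lem:main} to verify $(*)$ with $Y=\ord_\omega$ and $\theta=\omega_2$. Let $\eta$ be regular and non-measurable in $M$, of cofinality $\omega$, and not a critical point. Apply lemma \ref{lem:cof} at a stage $\alpha$ by which all critical points below $\eta$ have been used, and let $i=i_{0\alpha}$.

In the first alternative, $\delta$ is regular and non-measurable in $K$ and has cofinality $\omega$. So $\delta<\omega_2$ by fact \ref{F}(4). Every $\zeta<\delta$ satisfies $(\zeta^+)^K<\omega_2$, so $i(\zeta)<\omega_2$ by lemma \ref{lem:bound}. Hence $\eta=\sup i[\delta]\le\omega_2$.

In the second alternative, $(\delta^+)^K$ has cofinality $\omega$. So it is below $\omega_2$ by fact \ref{F}(4), and lemma \ref{lem:bound} gives $\eta\le i(\delta)<\omega_2$. This proves $(*)$.

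Under the hypothesis of (3), neither alternative is possible for $\eta>\omega$. So $(*)$ holds with $\theta=\omega$, and $C^*=M[X]$. The remaining assertions follow from corollary \ref{cor:prikry}.
\end{proof}

\begin{rem}\label{rem:optimal}
In clause (3), $X$ consists of the points in positions $\omega\cdot n$, $1\le n<\omega$, of each thread, together with the first point of the thread if that has cofinality $\omega$. For a short $L[\mathcal U]$ and its Prikry extensions, these are the sequences of \cite{Y}. By lemma \ref{lem:own}(2), clause (3) applies inside every discrete weasel, including those of remark \ref{rem:range}.

The bound in clause (2) is optimal. By \cite[theorem 6.7]{KMV}, if $L$ has an inaccessible cardinal then it has a generic extension satisfying $V=C^*$ and $2^{\aleph_0}=\aleph_2$. There $M=L$ and $X=\varnothing$. No bounded subset $c$ of $\omega_2$ generates this model over $L$, since $V=L[c]$ would imply CH.
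\end{rem}

We turn to the other side of the dividing line.

\begin{lem}\label{lem:trap}
Suppose that $\rho$ is countable and some $b$-mouse is not discrete. Let $M$ be the canonical iterate of a countable minimal one. There is a Prikry class $X$ over $M$ above $\rho$ such that $\ord_\omega$ is definable in $M[X]$. Moreover, $(\lambda^+)^{M[X]}<\lambda^+$ for every infinite cardinal $\lambda$.
\end{lem}

\begin{proof}
All limit ordinals up to the height of $N_0$ have cofinality $\omega$. By lemma \ref{lem:cof}, $(*)$ holds with $\theta=\rho$ and $Y=\ord\smin\ord_\omega$. The set $\ord_\omega\cap\rho$ consists of the limit ordinals below $\rho$, so lemma \ref{lem:main} gives the first assertion. For the second, $|N_\lambda|\le\lambda$ and $\kappa_\lambda\ge\lambda$. So $\power(\lambda)\cap M\con N_\lambda$ has size at most $\lambda$, and theorem \ref{thm:generic} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
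Take $M$ and $X$ from lemma \ref{lem:trap} with $b=\varnothing$, and let $W=M[X]$. Then $C^*$ is a definable class of $W$, so it computes no successor cardinal correctly. By corollary \ref{cor:prikry}, all mice in $W$ are discrete and $K^W=M$.

By theorem \ref{thm:universal}, $Q=K^{C^*}$ is universal in $W$, so it is an iterate of $M$. If the iteration were nontrivial, its first measure would be visible and hence in $C^*$, contrary to lemma \ref{lem:used}. So $M=Q$ is definable in $C^*$. Then so is $X$, and $C^*=W$.
\end{proof}

\begin{cor}\label{cor:relative}
If all mice are discrete, then all $b$-mice are discrete, for every set of ordinals $b$.
\end{cor}

\begin{proof}
Suppose that some $b$-mouse is not discrete, and collapse $\rho$ to be countable. By lemma \ref{lem:own}(1), all ordinary mice in the extension are discrete. So the $C^*$ of the extension computes successors of singular cardinals correctly, by theorem \ref{A}(1). This contradicts lemma \ref{lem:trap}.
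\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
By corollary \ref{cor:prikry}, it is enough to find $b\con\beth_{\omega_1}$, a discrete $b$-weasel $M$ and a Prikry class $X$ above $\rho$ with $C^*=M[X]$. If some mouse is not discrete, the proof of theorem \ref{B} provides these with $b=\varnothing$.

So assume that all mice are discrete. Let $\theta=\beth_{\omega_1}$. We use only that $\theta$ is singular and $\theta^\omega=\theta$. Let $b=\ord_\omega\cap\theta$, so that $b\in C^*$ and $\rho=\theta$. By corollary \ref{cor:relative}, all $b$-mice are discrete, and $K(b)$ exists.

\begin{claim}
$(\theta^+)^{K(b)}=\theta^+$.
\end{claim}

\begin{proof}
Let $R$ be the ordinary core model of $K(b)$, and let $\lambda>\theta$ be a cardinal of cofinality $\omega_1$. By covering for $K(b)$, the cardinal $\lambda$ is singular in $K(b)$ and $(\lambda^+)^{K(b)}=\lambda^+$. By covering inside $K(b)$, we get $(\lambda^+)^R=\lambda^+$. So $R$ is universal, and it is an iterate of $K$.

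A visible measure with critical point below $\theta$ used in this iteration would belong to $K(b)$, because $b\in K(b)$. This is excluded by lemma \ref{lem:used}, applied to ordinary mice and $W=K(b)$. So $(\theta^+)^R=\theta^+$ by lemma \ref{lem:weak}.
\end{proof}

By the claim and covering above $\theta^+$, every regular non-measurable cardinal of $K(b)$ above $\theta$ has uncountable cofinality. Let $M$ be the canonical iterate of $K(b)$. Lemma \ref{lem:cof} gives $(*)$ for $Y=\ord_\omega$ and this $\theta$. Since $\ord_\omega\cap\theta\in M$, theorem \ref{thm:inside} and lemma \ref{lem:main} give $C^*=M[X]$.
\end{proof}

\section{Inner models for discrete sequences of measures in $C^*$}\label{sec:inner}

The following theorem needs no assumption on $V$. Its first clause is the counterpart of the theorem on short $D$-mice in \cite[\S3]{Y}.

\begin{thm}\label{thm:transfer}
Let $b\in C^*$ be a set of ordinals.
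\begin{enumerate}
\item Let $P$ be a $b$-mouse that is the $\Sigma_1$ hull of $\rho$ and finitely many parameters. Then $P\in C^*$ if and only if $P$ is discrete.
\item A $b$-weasel $R$ is discrete if and only if some $b$-weasel definable in $C^*$ satisfies the same sentences as $R$, with parameters from $\rho+1$.
\end{enumerate}
\end{thm}

\begin{proof}
All mice in $C^*$ are discrete, either trivially or by theorem \ref{B}. By corollary \ref{cor:relative} in $C^*$, so are all its $b$-mice. This gives one direction of each clause. Let $Q=K(b)^{C^*}$.

Let $P$ be discrete and as in (1). By theorem \ref{thm:universal}, it iterates without truncation to an initial segment of an iterate of $Q$. The $\Sigma_1$ theory of its generators is coded by a subset of $\rho$ that is definable over this segment. All critical points are above $\rho$, so this subset belongs to $Q$. Hence $P\in C^*$.

Now let $R$ be a discrete weasel, and compare it with $Q$. By theorem \ref{thm:universal}, the $R$-side has no thread of length $\ord$. So it does not truncate, and its direct limit is a weasel $R'$. If $R'$ is also the direct limit of the $Q$-side, then $Q$ is as required.

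Otherwise the $Q$-side has a thread of length $\ord$. Let $\kappa$ be a point of this thread, and let $P$ be the active level whose top measure on $\kappa$ is used. Then $P$ is discrete. The images of $P|\kappa$ along the thread form an elementary chain with union $R'$. By (1), the transitive collapse $\bar P$ of the $\Sigma_1$ hull of $\rho+1$ in $P$ is in $C^*$. Iterating the top measure of $\bar P$ through the ordinals in $C^*$ leaves a weasel with the same theory over $\rho+1$ as $P|\kappa$, and hence as $R$.
\end{proof}

To recover Ya'ar's result for a short sequence $\mathcal U$ of order type $\chi$, take $b=\chi+1$ and $R=K(b)^{L[\mathcal U]}$.

\section{Further generalizations and open questions}

Theorems \ref{A} and \ref{B} together give a dichotomy like the one for $L$ and $0^\sharp$. The model $C^*$ computes the successors of all singular cardinals correctly or of none, according to whether or not all mice are discrete. They also answer the question in \cite{Y} about longer sequences of measures. The computation of $C^*$ by iterating the universe extends to every discrete extender model. It cannot extend to a model with a measure concentrating on measurables: such a model contains a countable non-discrete mouse, which belongs to all its iterates and not to $C^*$.

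We have not obtained the optimal bound in theorem \ref{C}. In theorem \ref{A}(2), the class $X$ is generic over $M$, but we do not assert that it is generic over $M[\ord_\omega\cap\omega_2]$. Can $b$ in theorem \ref{C} always be taken to be a subset of $\omega_2$? In particular, does ZFC prove that $C^*$ has no measurable cardinal above $\omega_2^V$? Our argument would give this if fact \ref{F}(4) held for $b=\ord_\omega\cap\omega_2$ whenever all mice are discrete. The usual relativization does not reach the ordinals between $\omega_2$ and $\omega_3$, because the hulls used there cannot contain $b$ as a subset.

\end{document}
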